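\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\title{Cocycle Invariants of Handlebody-Links\\ via Layered Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Ishii, Saito and Tanaka showed that the homology of a multiple conjugation quandle yields invariants of $S^1$-oriented handlebody-links. We prove their theorem by one argument that covers all six Reidemeister moves in all their orientations. Each side of a move is a stack of at most three simple layers. In coordinates adapted to the layers, the correspondence of colorings is immediate, and the chains of the two sides lift to an acyclic complex in which they have the same boundary.
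\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the invariance theorem of Carter, Ishii, Saito and Tanaka \cite[Section~5]{CIST}, for arbitrary multiple conjugation quandles and arbitrary region colors.

Quandles \cite{Joyce,Matveev} serve as colors for knot diagrams, and their homology \cite{FRS,CJKLS} refines the count of colorings. Such refinements were carried over to handlebody-links in \cite{II,IIJO}. The appropriate colors for these form a multiple conjugation quandle (MCQ) \cite{IshiiMCQ}. In \cite{CIST} a homology theory for MCQs was built from products of simplices, and each colored diagram was shown to give a second homology class that is preserved by the Reidemeister moves. The theory has since been adapted to biquandles \cite{IIKKMO}, qualgebras \cite{CLY} and multiple group racks \cite{MM}.

The proof in \cite{CIST} quotes the correspondence of colorings under moves from \cite{IshiiMarkov}, and then compares chains move by move. Both steps have to be verified for each orientation and crossing type of each move, and representative cases are displayed there. Our proof dispenses with this enumeration and computes no boundary of a $3$-chain. A coloring of one layer is a group-valued function on its regions, whose boundary values are free and determine the rest. These functions lift the chain of a tangle to a tensor product of homogeneous bar complexes. A move does not change the boundary of the lift, and the tensor product is acyclic. The one result on handlebody-links that we quote is Ishii's Reidemeister theorem, on which \cite{CIST} also rests.

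Several ingredients are borrowed. The functions on regions are those of Dehn's presentation of a knot group. Lifting to an acyclic complex is the idea of acyclic models \cite{EMacyclic}, and the shuffle product is due to Eilenberg and Mac Lane \cite{EM}. The action in Section~\ref{sec:homology} is analogous to the differential algebra of a rack in \cite{CFM}. The closest earlier construction is the prismatic classifying space of Carter, Lebed and Yang \cite{CLY}, whose rule for labeling the edges of a prism has the same form as our formula \eqref{eq:coord}. Our contribution is to use these ingredients on layered tangles, so that all moves are treated together.

Definitions are recalled in Sections~\ref{sec:MCQ} and~\ref{sec:homology}, and the theorem is proved in Section~\ref{sec:inv}. Section~\ref{sec:decomp} contains a short proof that the degeneracies form a subcomplex, so that no lemma of \cite{CIST} is assumed.

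\section{Multiple conjugation quandles}\label{sec:MCQ}

\begin{definition}[\cite{IshiiMCQ,CIST}]
Let $X=\coprod_{\lambda\in\Lambda}G_\lambda$ be a disjoint union of groups, called \emph{components}, with identities $e_\lambda$. An operation $*$ on $X$ makes it an \emph{MCQ} when, for all $a,b\in G_\lambda$ and $x,x',x''\in X$,
\begin{itemize}
\item[(i)] $a*b=b^{-1}ab$;
\item[(ii)] $x*e_\lambda=x$ and $x*(ab)=(x*a)*b$;
\item[(iii)] $(x*x')*x''=(x*x'')*(x'*x'')$;
\item[(iv)] $a*x$ and $b*x$ lie in one component, and $(ab)*x=(a*x)(b*x)$.
\end{itemize}
An \emph{$X$-set} is a non-empty set $Y$ with a map $*:Y\times X\to Y$ for which (ii) and (iii) hold with $x\in Y$.
\end{definition}

We fix $X$ and $Y$, and read repeated $*$'s from the left. By (ii)--(iv), the map $*x$ is an \emph{automorphism} of $(X,Y)$: it has the inverse $*x^{-1}$, and it respects $*$, the components and their products.

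\section{Homology theory}\label{sec:homology}

We recall the complex of \cite{CIST}. A \emph{block} $\la\ba\ra=\la a_1,\dots,a_m\ra$ is a non-empty sequence in one component. The group $P_n$ is free abelian on the words $\sigma=\la y\ra\la\ba_1\ra\cdots\la\ba_k\ra$, where $y\in Y$ and the blocks have total length $|\sigma|=n$. In $\sigma*x$, the element $x$ acts on every entry, including $y$. The boundary is given by $\partial\la y\ra=0$ and
\begin{align*}
\partial(\sigma\la\ba\ra)=(\partial\sigma)\la\ba\ra+(-1)^{|\sigma|}\Big(&(\sigma*a_1)\la a_2,\dots,a_m\ra\\
&+\sum_{i=1}^{m-1}(-1)^i\sigma\la a_1,\dots,a_ia_{i+1},\dots,a_m\ra\\
&+(-1)^m\sigma\la a_1,\dots,a_{m-1}\ra\Big),
\end{align*}
where empty blocks are erased. It commutes with the automorphisms $*x$.

For a group $G$, let $E(G)$ be the homogeneous bar complex. It has the basis $[g_0,\dots,g_m]$ in degree $m\ge0$, and $\partial$ is the alternating sum of the deletions of one entry (zero in degree $0$). Inserting the identity in front contracts $E(G)$ onto $\Z$ in degree $0$. Hence \emph{a tensor product of such complexes has no homology in positive degrees}. We let $E(G_\lambda)$ act on $P_*$ by
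\[
\sigma[g_0,\dots,g_m]:=(\sigma*g_0)\la g_0^{-1}g_1,\dots,g_{m-1}^{-1}g_m\ra .
\]

\begin{lemma}\label{lem:action}
$P_*$ is a chain complex, and $\sigma\otimes u\mapsto\sigma u$ is a chain map $P_*\otimes E(G_\lambda)\to P_*$.
\end{lemma}

\begin{proof}
Deleting $g_0$ erases the first entry of the block and replaces $\sigma*g_0$ by $\sigma*g_1=(\sigma*g_0)*(g_0^{-1}g_1)$. Deleting an inner $g_i$ multiplies two adjacent entries, and deleting $g_m$ erases the last entry. Thus the definition of $\partial$ reads $\partial(\sigma u)=(\partial\sigma)u+(-1)^{|\sigma|}\sigma(\partial u)$. It follows that $\partial^2(\sigma u)=(\partial^2\sigma)u$, and $\partial^2=0$ by induction on the number of blocks.
\end{proof}

For blocks $\la\ba\ra$, $\la\bb\ra$ in the same component, $\la\la\ba\ra\la\bb\ra\ra$ denotes the signed sum of all shuffles of $\ba$ and $\bb$ into one block, where an entry $a_i$ that is preceded by exactly $b_1,\dots,b_j$ is replaced by $a_i*(b_1\cdots b_j)$. The \emph{degeneracies} $D_*\subset P_*$ are spanned by the chains
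\[
\sigma\la\ba\ra\la\bb\ra\tau-\sigma\la\la\ba\ra\la\bb\ra\ra\tau ,
\]
where $\tau$ is a possibly empty string of blocks. They form a subcomplex (Section~\ref{sec:decomp}).

\begin{definition}[\cite{CIST}]
Put $C_*(X)_Y=P_*/D_*$, with homology $H_*(X)_Y$. For an abelian group $A$, put $C^*(X;A)_Y=\operatorname{Hom}(C_*(X)_Y,A)$.
\end{definition}

The only degeneracy needed in the next section is the relation
\begin{equation}\label{eq:deg}
\la y\ra\la a\ra\la b\ra=\la y\ra\la a,b\ra-\la y\ra\la b,a*b\ra\qquad(a,b\in G_\lambda)
\end{equation}
in $C_2(X)_Y$.

\section{Cocycle invariants for handlebody-links}\label{sec:inv}

\subsection{Colorings and chains}

An \emph{$S^1$-oriented handlebody-link} is a finite disjoint union of handlebodies of positive genus in $S^3$, with an orientation on the core of each solid torus. It is considered up to orientation-preserving homeomorphisms of $S^3$. A \emph{diagram} of it is a diagram of a trivalent spine, circles allowed, that is \emph{Y-oriented}: the edges are directed so that no vertex is a source or a sink, and the circles carry the given orientations.

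Ishii \cite{IshiiMarkov} proved that two diagrams represent the same $S^1$-oriented handlebody-link if and only if they are related by planar isotopies and the following moves between Y-oriented diagrams, each of which changes nothing outside a disk. R1--R3 are the classical Reidemeister moves. R4 adds or removes a half twist of two edges at a vertex. R5 slides a strand over or under a vertex. R6 exchanges the two crossingless trivalent trees with four given ends.

Cutting a diagram at its crossings and vertices gives its \emph{semi-arcs}. Each has a normal, obtained by turning its direction counterclockwise through a right angle. We write $R\xrightarrow{a}R'$ for a semi-arc with color $a$ whose normal points from the region $R$ to the region $R'$. A \emph{coloring} $C$ labels semi-arcs by $X$ and regions by $Y$, so that $C(R')=C(R)*a$ whenever $R\xrightarrow{a}R'$, and so that the following patterns appear around each vertex and each crossing:
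\[
\begin{array}{lll}
\text{vertex:}&R_0\xrightarrow{a}R_1\xrightarrow{b}R_2,&R_0\xrightarrow{ab}R_2\quad(a,b\text{ in one component}),\\[1mm]
\text{crossing:}&R_0\xrightarrow{a}R_1\xrightarrow{b}R_2,&R_0\xrightarrow{b}R_1'\xrightarrow{a*b}R_2 .
\end{array}
\]
At a crossing, the two semi-arcs colored $b$ form the over-arc. The names of the corners are determined by the normals and the over-arc, so these two patterns cover every orientation. An \emph{$X$-coloring} labels only the semi-arcs. The set of colorings of a diagram $D$ is $\Col_X(D)_Y$.

At a vertex or crossing $\xi$, let $\epsilon(\xi)=1$ if $R_0,R_1,R_2$ run clockwise, and $\epsilon(\xi)=-1$ otherwise. The chain of \cite{CIST} is $W(D;C)=\sum_\xi w(\xi)\in C_2(X)_Y$, where
\[
w(\xi)=\begin{cases}
\epsilon(\xi)\,\la C(R_0)\ra\la a,b\ra&\text{at a vertex},\\
\epsilon(\xi)\,\la C(R_0)\ra\la a\ra\la b\ra&\text{at a crossing}.
\end{cases}
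\]
The same definitions apply to tangle diagrams in a disk.

\subsection{Layered tangles}

Fix a disk $B$ and a point $z_0\in\partial B$ that avoids the tangles considered. A \emph{layer} is a Y-oriented tangle diagram in $B$ of one of five shapes: a simple arc, a tree $\mathsf Y$ with three ends, a tree $\mathsf H$ with four ends, an arc with one kink, or a $\mathsf Y$ with a half twist of two edges. A \emph{layered tangle} is a diagram $T=T_1\cup\dots\cup T_k$ made of layers, in which $T_j$ passes over $T_i$ whenever $j>i$.

The two sides of each move are layered tangles $T$ and $T'$ such that $T_i$ and $T_i'$ have the same oriented ends for every $i$. Indeed, R1, R4 and R6 have one layer, R2 and R5 have two, and R3 has three. This is all that we use about the moves.

A \emph{potential} on a layer is a function $p$ from its regions to a single component, equal to the identity at $z_0$, such that at the crossing, if there is one,
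\begin{equation}\label{eq:dehn}
p(R_0)^{-1}p(R_1')=p(R_1)^{-1}p(R_2).
\end{equation}

\begin{lemma}\label{lem:layer}
Let $S$ be a layer.
\begin{itemize}
\item[\rm(a)] Coloring each semi-arc $R\to R'$ by $p(R)^{-1}p(R')$ is a bijection from potentials on $S$ to $X$-colorings of $S$.
\item[\rm(b)] Every locally constant function $\partial B\setminus S\to G_\lambda$ with value $e_\lambda$ at $z_0$ extends to exactly one potential.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a potential, the vertex rule is automatic. Equation \eqref{eq:dehn} gives the over-arc a single color $b$, and then $p(R_1')^{-1}p(R_2)=b^{-1}ab=a*b$.

Conversely, all colors of an $X$-coloring of $S$ lie in one component. This is clear if there is no crossing. If there is one, then one under-arc coincides with the over-arc or meets it at the vertex, and the color of the other under-arc is a conjugate in the same component. Define $p(R)$ as the product of the colors met along a path from $z_0$ to $R$, inverting those crossed against the normal. A small loop around a vertex or crossing gives the identity, because $b(a*b)=ab$. As $B$ is simply connected, $p$ is well defined, and it is the unique potential giving the coloring.

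(b) Distinct intervals of $\partial B\setminus S$ lie in distinct regions. If $S$ has no crossing, there are no other regions. Otherwise there is one more, a monogon or a bigon. It occupies exactly one corner of the crossing, and \eqref{eq:dehn} can be solved uniquely for any one of its four entries.
\end{proof}

We regard a potential $p_i$ on $T_i$ as a locally constant function on $B\setminus T_i$, so that it has a value on each region of $T$.

\begin{lemma}\label{lem:coord}
The colorings of a layered tangle $T$ correspond bijectively to the tuples $(y,p_1,\dots,p_k)$, where $y\in Y$ and $p_i$ is a potential on $T_i$. The colors of a region $R$ and of a semi-arc $\alpha:R\to R'$ on $T_i$ are
\begin{equation}\label{eq:coord}
\begin{aligned}
C(R)&=y*p_1(R)*\dots*p_k(R),\\
C(\alpha)&=\big(p_i(R)^{-1}p_i(R')\big)*p_{i+1}(R)*\dots*p_k(R).
\end{aligned}
\end{equation}
The colors along $\partial B$ determine, and are determined by, $y$ and the restrictions of the $p_i$ to $\partial B$.
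\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ a coloring is an element $y$. The top layer passes under no other layer, so $C$ restricts to an $X$-coloring of $T_k$. Let $p_k$ be its potential. For a point $z\notin T_k$, in a region or on a lower layer, put
\[
C^-(z)=C(z)*p_k(z)^{-1}.
\]
When $z$ crosses an arc of $T_k$ colored $b$ along its normal, $p_k(z)$ becomes $p_k(z)b$. Hence the rule that $C(z)$ becomes $C(z)*b$ says exactly that $C^-(z)$ does not change. Within a region of $T_k$, the labelings $C$ and $C^-$ differ by a fixed automorphism, so one obeys the coloring rules if and only if the other does. Thus $C\mapsto(C^-,p_k)$ is a bijection onto the pairs of a coloring of $T_1\cup\dots\cup T_{k-1}$ and a potential on $T_k$. Induction gives \eqref{eq:coord}.

By \eqref{eq:coord}, $y$ and the $p_i|_{\partial B}$ determine the colors along $\partial B$. Conversely, the colors at the ends of $T_k$ determine $p_k|_{\partial B}$, hence $C^-|_{\partial B}$, and induction applies again.
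\end{proof}

\subsection{Invariance}

Let $C$ correspond to $(y,p_1,\dots,p_k)$, where $p_i$ has values in $G_{\lambda_i}$. By Lemma~\ref{lem:action} there is a chain map
\begin{gather*}
\rho:K=E(G_{\lambda_1})\otimes\dots\otimes E(G_{\lambda_k})\longrightarrow C_*(X)_Y,\\
\rho(u_1\otimes\dots\otimes u_k)=\la y\ra u_1\cdots u_k .
\end{gather*}
For a sequence $Q_0\xrightarrow{c_1}\cdots\xrightarrow{c_m}Q_m$ of regions of $T$ separated by semi-arcs on one layer $T_i$, put
\[
[Q_0,\dots,Q_m]=[p_1(Q_0)]\otimes\dots\otimes[p_i(Q_0),\dots,p_i(Q_m)]\otimes\dots\otimes[p_k(Q_0)].
\]
Formula \eqref{eq:coord} says that
\begin{equation}\label{eq:rho}
\rho[Q_0,\dots,Q_m]=\la C(Q_0)\ra\la c_1,\dots,c_m\ra .
\end{equation}
For a semi-arc $\alpha:R\to R'$ we write $\tilde\alpha=[R,R']$.

\begin{lemma}\label{lem:lift}
There is a $2$-chain $\widetilde W$ of $K$ such that $\rho(\widetilde W)=W(T;C)$ and
\begin{equation}\label{eq:ends}
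\partial\widetilde W=\sum_{\alpha\text{ enters }B}\tilde\alpha-\sum_{\alpha\text{ leaves }B}\tilde\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Define $\tilde\xi\in K_2$ as follows.
\begin{itemize}
\item At a vertex, $\tilde\xi=[R_0,R_1,R_2]$.
\item At a crossing of a layer with itself, $\tilde\xi=[R_0,R_1,R_2]-[R_0,R_1',R_2]$.
\item At a crossing of $T_i$ under $T_j$, the tensor $\tilde\xi$ has $i$th factor $[p_i(R_0),p_i(R_1)]$, $j$th factor $[p_j(R_0),p_j(R_1')]$, and remaining factors $[p_l(R_0)]$.
\end{itemize}
Then $\epsilon(\xi)\rho(\tilde\xi)=w(\xi)$. This follows from \eqref{eq:rho} in the first case, from \eqref{eq:rho} and \eqref{eq:deg} in the second, and from \eqref{eq:coord} in the third. Each $p_l$ changes only across $T_l$, so
\[
\partial\tilde\xi=[R_0,R_1]+[R_1,R_2]-\begin{cases}
[R_0,R_2]&\text{at a vertex},\\
[R_0,R_1']+[R_1',R_2]&\text{at either kind of crossing}.
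\end{cases}
\]
In $\epsilon(\xi)\partial\tilde\xi$, therefore, a semi-arc at $\xi$ has the sign $+$ if its normal points clockwise around $\xi$, that is, if it is directed towards $\xi$. Otherwise it has the sign $-$. For $\widetilde W=\sum_\xi\epsilon(\xi)\tilde\xi$, the contributions from the two ends of each interior semi-arc cancel, which leaves \eqref{eq:ends}.
\end{proof}

\begin{theorem}[\cite{CIST}]\label{thm:main}
Let $X$ be an MCQ, $Y$ an $X$-set, and $\theta$ a $2$-cocycle of $C^*(X;A)_Y$. For a diagram $D$ of an $S^1$-oriented handlebody-link $H$, each $W(D;C)$ is a cycle, and the multisets
\begin{align*}
\mathcal H(D)&=\{[W(D;C)]\in H_2(X)_Y\mid C\in\Col_X(D)_Y\},\\
\Phi_\theta(D)&=\{\theta(W(D;C))\in A\mid C\in\Col_X(D)_Y\}
\end{align*}
depend only on $H$.
\end{theorem}

\begin{proof}
A small disk around a vertex or crossing $\xi$ contains a layered tangle. By \eqref{eq:ends} and \eqref{eq:rho}, $\partial w(\xi)$ is the sum of the terms $\pm\la C(R)\ra\la C(\alpha)\ra$ over the semi-arcs $\alpha:R\to R'$ at $\xi$, with $+$ for incoming and $-$ for outgoing ones. These terms cancel over $D$, so $W(D;C)$ is a cycle.

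Let a move replace $T$ by $T'$ in a disk $B$, and so $D$ by $D'$. By Lemma~\ref{lem:layer}(b), the potentials on $T_i$ and on $T_i'$ are matched bijectively by their boundary values. By Lemma~\ref{lem:coord}, the colorings of $T$ and of $T'$ are then matched bijectively by their boundary colors. Keeping all colors outside $B$, we obtain a bijection $C\mapsto C'$ from $\Col_X(D)_Y$ to $\Col_X(D')_Y$.

Matched colorings have the same $y$ and the same $p_i|_{\partial B}$. So they have the same complex $K$, the same map $\rho$, and the same right-hand side in \eqref{eq:ends}. The difference $\widetilde W-\widetilde W'$ of their lifts is thus a cycle. Since $H_2(K)=0$, it equals $\partial u$ for some $u\in K_3$, and
\[
W(D;C)-W(D';C')=\rho(\widetilde W-\widetilde W')=\partial\rho(u).
\]
Hence $\mathcal H(D)=\mathcal H(D')$, and Ishii's theorem shows that $\mathcal H(D)$ depends only on $H$. Finally, $\Phi_\theta(D)$ is the image of $\mathcal H(D)$ under the homomorphism $H_2(X)_Y\to A$ induced by $\theta$.
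\end{proof}

In particular, $\Phi_\theta$ depends only on the cohomology class of $\theta$. The following example is not needed for the proof; it shows what the argument produces in one case.

\begin{example}
Take a $\mathsf Y$ with $\epsilon=1$ and potential $g_0,g_1,g_2$ on $R_0,R_1,R_2$. Apply R4 to the two edges bounding $R_2$, of which one enters the vertex and one leaves it. The new bigon has potential $q=g_0g_2^{-1}g_1$ or $q=g_1g_2^{-1}g_0$, according to the sign of the twist. The lifts before and after the move are
\[
[g_0,g_1,g_2]\quad\text{and}\quad[q,g_1,g_2]-[q,g_0,g_2]+[q,g_0,g_1],
\]
and their difference is $\partial[q,g_0,g_1,g_2]$. Thus a boundary is used here in addition to \eqref{eq:deg}. In the R4 moves drawn in \cite{CIST}, the twisted edges both enter or both leave the vertex, and \eqref{eq:deg} suffices.
\end{example}

\section{Simplicial decomposition}\label{sec:decomp}

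It remains to justify the definition of $C_*(X)_Y$. The degeneracies were designed in \cite{CIST} to triangulate products of simplices. In homogeneous coordinates this triangulation is the classical shuffle product \cite{EM}.

For $u=[g_0,\dots,g_s]$ and $v=[h_0,\dots,h_t]$ in $E(G)$, put
\[
u\times v=\sum_\pi(-1)^{N(\pi)}[g_{i_0}h_{j_0},\dots,g_{i_{s+t}}h_{j_{s+t}}].
\]
Here $\pi=((i_0,j_0),\dots,(i_{s+t},j_{s+t}))$ runs over the lattice paths from $(0,0)$ to $(s,t)$ with unit steps to the right or up, and $N(\pi)$ counts the pairs of an up step and a later right step. We recall why
\begin{equation}\label{eq:leibniz}
\partial(u\times v)=\partial u\times v+(-1)^s\,u\times\partial v .
\end{equation}
Assume $s+t>0$. Deleting the point $(i,j)$ from $\pi$ gives a term with sign $(-1)^{N(\pi)+i+j}$. If $\pi$ turns at this point, the term cancels against the one from the path that goes around the other side of the same unit square. Otherwise the point is alone in its column or in its row. Deleting column $i$ lowers $N$ by $j$, and deleting row $j$ lowers $N$ by $s-i$. Each path in the smaller grid arises exactly once, with the extra sign $(-1)^i$ or $(-1)^{s+j}$ respectively. This is \eqref{eq:leibniz}.

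\begin{lemma}
$D_*$ is a subcomplex of $P_*$.
\end{lemma}

\begin{proof}
For $u,v\in E(G_\lambda)$ as above, put $a_i=g_{i-1}^{-1}g_i$ and $b_j=h_{j-1}^{-1}h_j$. A right step ending at $(i,j)$ contributes the block entry
\[
(g_{i-1}h_j)^{-1}g_ih_j=(a_i*h_0)*(b_1\cdots b_j),
\]
and an up step ending there contributes $b_j$. Therefore
\[
(\sigma u)v-\sigma(u\times v)=\big(\sigma*(g_0h_0)\big)\big(\la\ba*h_0\ra\la\bb\ra-\la\la\ba*h_0\ra\la\bb\ra\ra\big),
\]
which is zero if $s=0$ or $t=0$. The group $D_*$ is preserved by automorphisms and by appending blocks. Hence it contains the image of each map
\[
\sigma\otimes u\otimes v\otimes w_1\otimes\dots\otimes w_r\longmapsto\big((\sigma u)v-\sigma(u\times v)\big)w_1\cdots w_r ,
\]
where $r\ge0$ and $w_l\in E(G_{\mu_l})$. Taking all initial entries to be identities gives every generator of $D_*$, so $D_*$ is the sum of these images. The maps are chain maps by Lemma~\ref{lem:action} and \eqref{eq:leibniz}.
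\end{proof}

\end{document}
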